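# Approximate Sum-Rate Region of the Two-Way Gaussian Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two pairs of full-duplex nodes exchange four messages over a forward and a backward Gaussian interference channel, and every node may adapt its input to its past observations. This paper gives an achievable region and a converse region for the pair formed by the forward and backward sum rates. The achievable region combines rate splitting, superposition of linear codes and decoding in reverse order, so that each direction supplies feedback to the other. The converse region rests on a genie-aided bound, proved by a dependence-balance argument. The two regions are within a constant gap for all values of the eight complex channel coefficients. The corresponding characterization was previously known for the symmetric linear deterministic model. It also follows that adaptation adds fewer than 16 bits per channel use to the sum capacity of any reciprocal channel.

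## I. Notation

Logarithms are in base 2, $(x)^+=\max(x,0)$, and $\log^+x=\log\max(x,1)$. Whenever $i\in\{1,2\}$ is given, $j$ is the other index. The sequence $(Y_{i,1},\dots,Y_{i,n})$ is written $Y_i^n$. A tilde marks the backward counterpart of a forward quantity.

## II. System Model

The two-way Gaussian interference channel (TW-G-IC) has four nodes $A_1,A_2,B_1,B_2$. Node $A_i$ has a message $W_i$ of rate $R_i$ for $B_i$, and $B_i$ has a message $\tilde W_i$ of rate $\tilde R_i$ for $A_i$. The messages are independent and uniform. At channel use $n\in\{1,\dots,N\}$, nodes $A_i$ and $B_i$ send $X_{i,n}$ and $\tilde X_{i,n}$. Nodes $B_i$ and $A_i$ observe, respectively,

$$
Y_{i,n}=h_{ii}X_{i,n}+h_{ij}X_{j,n}+Z_{i,n},\qquad 
\tilde Y_{i,n}=\tilde h_{ii}\tilde X_{i,n}+\tilde h_{ij}\tilde X_{j,n}+\tilde Z_{i,n}. \tag{1}
$$

The eight coefficients are arbitrary complex numbers known to all nodes. All noise terms are independent and $\mathcal{CN}(0,1)$. The encoders are fully adaptive:

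$$
X_{i,n}=f_{i,n}(W_i,\tilde Y_i^{n-1}),\qquad \tilde X_{i,n}=\tilde f_{i,n}(\tilde W_i,Y_i^{n-1}). \tag{2}
$$

They satisfy $\frac1N\sum_n\mathbb E|X_{i,n}|^2\le1$ and $\frac1N\sum_n\mathbb E|\tilde X_{i,n}|^2\le1$. Node $B_i$ estimates $W_i$ from $(\tilde W_i,Y_i^N)$, and $A_i$ estimates $\tilde W_i$ from $(W_i,\tilde Y_i^N)$.

**Definition 1 (Sum-rate region).** A pair $(S,\tilde S)$ is achievable if there are codes with $R_1+R_2=S$ and $\tilde R_1+\tilde R_2=\tilde S$ whose error probability vanishes as $N\to\infty$. The sum-rate region $\mathcal C$ is the closure of the set of achievable pairs.

The results depend only on $\mathrm{SNR}_i=|h_{ii}|^2$, $\mathrm{INR}_{ij}=|h_{ij}|^2$, and their backward counterparts.

## III. Main Results

Theorem 1 gives an achievable region $\underline{\mathcal C}$ and Theorem 2 gives a converse region $\overline{\mathcal C}$. Theorem 3 compares them in the following sense, which is the one used in [1].

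**Definition 2 (Gap).** The sets $\underline{\mathcal C}\subseteq\mathcal C\subseteq\overline{\mathcal C}$ approximate $\mathcal C$ to within $\xi$ bits if $((S-\xi)^+,(\tilde S-\xi)^+)\in\underline{\mathcal C}$ for every $(S,\tilde S)\in\overline{\mathcal C}$.

### A. An Achievable Region for the TW-G-IC

Let

$$
\begin{gathered}
d_i=\log^+\mathrm{SNR}_i,\qquad c_i=\log^+\mathrm{INR}_{ji},\\
p_i=(d_i-c_i)^+,\qquad m_i=\max(d_i,c_j),\qquad e_i=\max(p_i,c_j),
\end{gathered}\tag{3}
$$

and

$$
P=\min(p_1+m_2,\;p_2+m_1),\quad D=d_1+d_2,\quad E=e_1+e_2,\quad C=\min(P,D,E). \tag{4}
$$

Let $\mathcal Q$ be the set of non-negative pairs satisfying

$$
S\le P,\qquad \tilde S\le\tilde P,\qquad S+\tilde S\le D+\tilde D,\qquad S+\tilde S\le E+\tilde E. \tag{5}
$$

**Theorem 1.** *For all channel coefficients, $\mathcal C$ contains*

$$
\underline{\mathcal C}=\big\{\big((S-45.6)^+,(\tilde S-45.6)^+\big):(S,\tilde S)\in\mathcal Q\big\}.
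$$

*Proof:* See Appendix A.

### B. Comments on the Achievability

Up to constants, $C$ is the forward sum capacity without feedback [6], and $P$ is the forward sum capacity with perfect feedback [5]. Thus (5) says that the two directions can pool their $D$ constraints and their $E$ constraints.

The scheme resembles the treatment of noisy feedback by Quintero, Perlaza, Esnaola and Gorce [1], which builds on [5] and [7]. The common message is split, the other transmitter learns only the part that the feedback can carry, and that part is resolved by backward decoding. In the TW-G-IC, the feedback available to one direction is determined by the load on the other.

The closest earlier result is due to Suh, Cho and Tse [2]. They determined the sum-rate region of the linear deterministic model when each direction is symmetric, and (5) reduces to their formula in that case. They discussed a translation to the Gaussian channel but did not carry it out. The three finite-field routines in Appendix A are adapted from their schemes and from those of Suh, Wang and Tse [3]. In particular, retrospective decoding comes from [2].

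The new ingredient here is a layering that makes these routines sufficient for all eight Gaussian coefficients. Each node sends at most six streams, and no stream has to be aligned at more than one receiver. The loss is therefore bounded uniformly in the magnitudes and phases.

### C. A Converse Region for the TW-G-IC

Let

$$
\begin{aligned}
k_{1,i}&=\log\Big(1+\frac{\mathrm{SNR}_i}{1+\mathrm{INR}_{ji}}\Big)+\log\Big(1+\big(\sqrt{\mathrm{SNR}_j}+\sqrt{\mathrm{INR}_{ji}}\big)^2\Big),\\
k_{2,i}&=\log(1+\mathrm{SNR}_i),\\
k_{3,i}&=\log\Big(1+\mathrm{INR}_{ij}+\frac{\mathrm{SNR}_i+2\sqrt{\mathrm{SNR}_i\mathrm{INR}_{ij}}}{1+\mathrm{INR}_{ji}}\Big).
\end{aligned}\tag{6}
$$

**Theorem 2.** *For all channel coefficients, $\mathcal C$ lies in the set $\overline{\mathcal C}$ of non-negative pairs satisfying*

$$S\le\min(k_{1,1},k_{1,2}),\qquad \tilde S\le\min(\tilde k_{1,1},\tilde k_{1,2}),\tag{7a}$$

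$$S+\tilde S\le k_{2,1}+k_{2,2}+\tilde k_{2,1}+\tilde k_{2,2},\tag{7b}$$

$$S+\tilde S\le k_{3,1}+k_{3,2}+\tilde k_{3,1}+\tilde k_{3,2}.\tag{7c}$$

*Proof:* See Appendix B.

### D. Comments on the Converse Region

Bound (7a) is the perfect-feedback bound of [5] (see also [12]), and (7b) is a sum of cut-set bounds. The new bound is (7c), whose symmetric deterministic counterpart is in [2]. For the symmetric Gaussian channel, Cheng and Devroye [4] obtained constant gaps under full adaptation in some regimes. In the remaining regimes they allowed only two of the four nodes to adapt. Bound (7c) requires neither symmetry nor a restriction on adaptation.

As in [1] and [6], a genie reveals to each pair the noisy interference that it causes. The proof then tracks the dependence between the two nodes of that pair. This step draws on the dependence balance of Hekstra and Willems [9] and on the public-discussion arguments of [10], [11].

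### E. A Gap Between the Achievable Region and the Converse Region

**Theorem 3.** *For all channel coefficients, $\underline{\mathcal C}$ and $\overline{\mathcal C}$ approximate $\mathcal C$ to within 55 bits per complex channel use.*

*Proof:* See Appendix C.

Up to a constant, both directions therefore reach their perfect-feedback sum capacities simultaneously if and only if $P+\tilde P\le\min(D+\tilde D,E+\tilde E)$.

For example, let $(d_1,d_2,c_1,c_2)$ be $(5t,4t,t,2t)$ forward and $(t,0,3t,2t)$ backward. Without adaptation, the sum rates are at most $6t+O(1)$ and $t+O(1)$. With adaptation, the pair $(7t,2t)\in\mathcal Q$ is reached up to a constant. When the two directions have the same gains, the total rate admits no such improvement.

**Corollary 1.** *Suppose that $|\tilde h_{ii}|=|h_{ii}|$ for both $i$, and that $(|\tilde h_{12}|,|\tilde h_{21}|)$ is a permutation of $(|h_{12}|,|h_{21}|)$. This includes every reciprocal channel. Then non-adaptive codes attain $\max_{\mathcal C}(S+\tilde S)$ to within $4\log15<16$ bits.*

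*Proof:* See Appendix C.

## IV. Conclusions

The four inequalities in (5) describe the sum-rate region of the fully adaptive TW-G-IC to within a constant that does not depend on the channel. The constant has not been optimized. The four-dimensional region of individual rates is not determined here.

## Appendix A. Proof of Achievability

The Gaussian channel is first converted into a noiseless finite-field network. Three routines are then run over that network.

### A.1. Rate splitting

Put

$$
w_i=d_i-p_i=\min(d_i,c_i),\qquad r_i=e_i-p_i=(c_j-p_i)^+,\qquad \delta=(P-E)^+.
$$

The following lemma applies to either direction.

**Lemma 1.** *There are $v_1,v_2$ with $0\le v_i\le\min(w_i,r_j)$ and $p_1+p_2+v_1+v_2=C$. They have the following properties.*

*(a) If $P>E$, then $P\le D$, $v_i=r_j$, $v_i+\delta\le w_i$ and $d_i>c_j$ for both $i$.*

*(b) If $P>D$, then $P\le E$, $v_i=d_i$ and $r_i=c_j\ge P$ for both $i$.*

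*(c) In all cases, $P\le\max(D,E)$, $C+\delta=\min(P,D)$, $C+(P-D)^+=\min(P,E)$, and*

$$v_1+v_2+\delta\le m_i-p_i.\tag{8}$$

*Proof:* Since $P\le p_j+m_i$ and $m_i\le w_i+e_i$,

$$P-p_1-p_2\le m_i-p_i\le w_i+r_i.\tag{9}$$

Consequently,

$$
\min(w_1,r_2)+\min(w_2,r_1)=\min(w_1+w_2,\;r_1+r_2,\;w_1+r_1,\;w_2+r_2)\ge C-p_1-p_2\ge0,
$$

so $v_1,v_2$ exist.

If $P>E$, the left side of (9) equals $r_1+r_2+\delta$. Hence $r_j+\delta\le w_i$ and $m_i>e_i\ge c_j$. The second inequality gives $d_i>c_j$. Summing the first over $i$ gives $E+2\delta\le D$. Thus $P\le D$ and $C=E$, which forces $v_i=r_j$. This proves (a).

Next,

$$p_i+m_j=\max(D-c_i,\;d_1,\;d_2,\;c_i).\tag{10}$$

If $P>D$, this maximum equals $c_i$, so $c_i\ge P>D$ for both $i$. Then $p_i=0$, $e_i=r_i=c_j$ and $C=D$, which forces $v_i=d_i$. This proves (b).

The first three claims in (c) follow from (a) and (b). Finally, (8) follows from $C+\delta\le P$ and (9). ∎

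### A.2. Streams and their decoding

Transmission takes place in blocks of $N$ channel uses. Fix a large prime $q$. Identify $\mathbb F_q$ with $\{0,\dots,q-1\}$ and $\mathbb C$ with $\mathbb R^2$, and put

$$\varphi(s)=\tfrac1q\big(s-\tfrac{q-1}2(1,1)\big),\qquad s\in\mathbb F_q^2 .$$

For uniform $s$, the symbol $\varphi(s)$ has mean zero and power less than $1/6$.

A *stream* of rate $R$ has a *content* $x\in\mathbb F_q^{\lfloor NR/\log q\rfloor}$ and is sent as $\zeta\,\varphi(\Gamma x+u)$. The matrix $\Gamma$, with $2N$ rows, and the dither $u\in\mathbb F_q^{2N}$ are uniform and known to all nodes. The map $\varphi$ acts on consecutive pairs of entries. A node sends the sum of its streams, omitting those of rate zero.

The *depth* of a stream is $-\log|\zeta|^2$ and must be non-negative. Its *level* at a receiver reached through the coefficient $h$ is $\log|h\zeta|^2$. Two streams from different nodes are *aligned* at a receiver if they share $\Gamma$ and have the same value of $h\zeta$ there. Apart from this sharing, all matrices and all dithers are independent. With at most six streams, the expected power of a node is less than one.

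**Lemma 2.** *Let $\mu=7.6$. Suppose that the streams at a receiver consist of:*

- *streams whose contents it knows;*
- *at most two streams of level at most $0$;*
- *an ordered list of groups with independent matrices, each being a single stream or an aligned pair, with at most two pairs.*

*Let group $k$ have rate $R^{(k)}$ and level $\ell_k$. Suppose that*

$$R^{(1)}+\dots+R^{(k)}\le\ell_k-\mu\quad\text{whenever }R^{(k)}>0.\tag{11}$$

*For sufficiently large $q$, the receiver recovers the content of each single stream in the list, and the sum of the contents of each pair, with error probability vanishing as $N\to\infty$.*

*Proof:* Subtract the known streams and discard the groups of rate zero. Because of the dithers, all stream symbols are independent and uniform. Let $U_k\in\mathbb F_q^2$ be the symbol of group $k$, defined for a pair as the sum of its two symbols. By linearity, the sequence of these symbols is the dithered codeword of the content to be recovered.

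For any set $\mathcal T$ of groups, codewords of incorrect contents are uniform, mutually independent, and independent of all transmitted symbols and noise. The usual joint-typicality analysis of a multiple-access channel therefore applies. It suffices to show, for every non-empty $\mathcal T$, that

$$\sum_{k\in\mathcal T}R^{(k)}<h(Y\mid U_{\mathcal T^c})-h(Y\mid U),$$

where $U$ collects all the $U_k$.

Let $k$ be the last group in $\mathcal T$. Conditioning on every stream symbol except one in group $k$ gives $h(Y\mid U_{\mathcal T^c})\ge h(g\varphi(s)+Z)$, where $\log|g|^2=\ell_k$. As $q\to\infty$, $\varphi(s)$ converges in law to a uniform variable on a unit square. Lower semicontinuity of mutual information then gives $h(g\varphi(s)+Z)\ge\ell_k-o(1)$.

For a pair, $\varphi(s)+\varphi(s')$ is determined by $s+s'\in\mathbb F_q^2$ and two carry bits. There are at most four such bits in total. Given $U$ and the carries, what remains of $Y$ has variance at most $1+2/6$. Hence

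$$h(Y\mid U)\le4+\log(4\pi e/3)<7.52 .$$

Together with (11), these two estimates prove the lemma. ∎

The rates in A.3 and A.4 are *nominal*: they satisfy (11) with $\mu=0$. They are reduced in A.6. Levels are computed from $d_i$ and $c_i$. Such a value is exact when it is positive and is an upper bound otherwise, which is all that is needed.

### A.3. The forward layers

Take $v_i$ from Lemma 1 and define

$$\lambda_i=\big(v_i-(c_i-d_j)^+\big)^+,\qquad \sigma_i=w_i-v_i-\lambda_j-\delta .$$

If $\lambda_j=0$, then $\sigma_i\ge0$ by $v_i\le w_i$ and Lemma 1(a). If $\lambda_j>0$, then $\sigma_i=m_i-p_i-v_1-v_2-\delta\ge0$ by (8). Node $A_i$ sends the following streams.

| Stream | Rate | Placement |
|---|---|---|
| $\mathsf U_i$ | $v_i-\lambda_i$ | depth $0$ |
| $\mathsf V_i$ | $\lambda_i$ | depth $v_i-\lambda_i$ |
| $\mathsf P_i$ | $p_i-\delta$ | depth $c_i$ |
| $\mathsf T_i$ | $\delta$ | depth $v_i$ |
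| $\mathsf L_i$ | $\delta$ | aligned with $\mathsf T_j$ at $B_i$ |
| $\mathsf Q_i$ | $\lambda_j$ | aligned with $\mathsf V_j$ at $B_i$ |
| $\mathsf R_i$ | $\sigma_i$ | depth $0$ |

These choices are admissible:

- If $\lambda_j>0$, the level of $\mathsf V_j$ at $B_i$ is $\min(c_j,d_i)$. So $\mathsf Q_i$ has non-negative depth.
- If $\delta>0$, the level of $\mathsf T_j$ at $B_i$ is $c_j-v_j=c_j-r_i=\min(c_j,p_i)$. It is at least $\delta$, because $v_j+\delta\le w_j\le c_j$. Hence $p_i\ge\delta$, and $\mathsf L_i$ has depth at least $d_i-p_i=c_i$.
- If $\delta>0$, then $d_j>c_i$ and $\mathsf U_i$ is absent. If $\delta=0$, then $\mathsf T_i$ and $\mathsf L_i$ are absent. So at most six streams are sent.

The contents of $\mathsf Q_i$ and $\mathsf R_i$ will always be known to $B_j$. Receiver $B_i$ subtracts $\mathsf Q_j$ and $\mathsf R_j$, treats $\mathsf P_j$ and $\mathsf L_j$ as noise, and uses the following list.

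| Group | Cumulative rate | Level |
|---|---|---|
| $\mathsf L_i+\mathsf T_j$ | $\delta$ | $c_j-v_j$ |
| $\mathsf P_i$ | $p_i$ | $p_i$ |
| $\mathsf Q_i+\mathsf V_j$ | $p_i+\lambda_j$ | $c_j-v_j+\lambda_j$ |
| $\mathsf T_i$ | $d_i-v_i-\sigma_i$ | $d_i-v_i$ |
| $\mathsf V_i$ | $d_i-v_i+\lambda_i-\sigma_i$ | $d_i-v_i+\lambda_i$ |
| $\mathsf U_i$ | $d_i-\sigma_i$ | $d_i$ |
| $\mathsf R_i$ | $d_i$ | $d_i$ |
| $\mathsf U_j$ | $d_i+v_j-\lambda_j$ | $c_j$ |

For every group of positive rate, the cumulative rate is at most the level. The first row was checked above. The third uses $0<v_j\le r_i=c_j-p_i$. The last uses $0<v_j-\lambda_j\le(c_j-d_i)^+$. The other rows are immediate.

Call one $\mathbb F_q$ symbol per block a *coordinate*, and measure widths in bits per channel use. The forward direction provides three resources.

- **Direct pipes** $A_i\to B_i$, formed by $\mathsf U_i,\mathsf V_i,\mathsf P_i$. Their total width over both $i$ is $F=C-2\delta$.
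- **Relay pipes** $A_i\to B_i$, formed by $\mathsf Q_i,\mathsf R_i$. Their total width is $\rho=D-C-2\delta$. The input must be known to $B_j$, and the output is the input plus a symbol known to $A_j$.
- **A two-level channel** of width $\delta$. Each $A_i$ chooses $(\mathsf T_i,\mathsf L_i)$, and $B_i$ obtains $(\mathsf T_i,\mathsf L_i+\mathsf T_j)$.

### A.4. The backward layers

In this subsection, $d_i,c_i,p_i,m_i,e_i,w_i,r_i,v_i$ refer to the backward channel, and their tildes are omitted. Define

$$\beta_i=\big(v_i-(d_i-c_j)^+\big)^+,\qquad \kappa_i=r_i-v_j-\beta_i,\qquad \gamma=(\tilde P-\tilde D)^+ .$$

If $\beta_i=0$, then $\kappa_i\ge0$ because $v_j\le r_i$. If $\beta_i>0$, then (8) gives $v_j+\beta_i\le c_j-p_i\le r_i$, so again $\kappa_i\ge0$. Node $B_i$ sends the following streams.

| Stream | Rate | Placement |
|---|---|---|
| $\mathsf U_i$ | $v_i-\beta_i$ | depth $0$ |
| $\mathsf V_i$ | $\beta_i$ | depth $v_i-\beta_i$ |
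| $\mathsf P_i$ | $p_i$ | depth $c_i$ |
| $\mathsf H_i$ | $\beta_j$ | aligned with $\mathsf V_j$ at $A_j$ |
| $\mathsf K_i$ | $\kappa_j$ | depth $v_i$ |

If $\beta_j>0$, the level of $\mathsf V_j$ at $A_j$ is $\min(d_j,c_i)$, so $\mathsf H_i$ has non-negative depth. The content of $\mathsf H_i$ will always be known to $A_i$, which subtracts it.

If $\gamma=0$, the same holds for $\mathsf K_i$. If $\gamma>0$, Lemma 1(b) gives $v_i=\beta_i=d_i$ and $\kappa_i=c_j-\tilde D\ge\gamma$. In that case $\mathsf K_i$ has level at most $0$ at $A_i$. It is treated as noise there and may have any content.

Receiver $A_i$ also treats $\mathsf P_j$ as noise and uses the following list.

| Group | Cumulative rate | Level |
|---|---|---|
| $\mathsf P_i$ | $p_i$ | $p_i$ |
| $\mathsf V_i+\mathsf H_j$ | $p_i+\beta_i$ | $d_i-v_i+\beta_i$ |
| $\mathsf K_j$ | $e_i-v_j$ | $c_j-v_j$ |
| $\mathsf V_j$ | $e_i-v_j+\beta_j$ | $c_j-v_j+\beta_j$ |
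| $\mathsf U_j$ | $e_i$ | $c_j$ |
| $\mathsf U_i$ | $e_i+v_i-\beta_i$ | $d_i$ |

Again, the cumulative rate is at most the level for every group of positive rate. The second row uses $v_i\le w_i$. Rows three to five can have positive rate only if $r_i>0$, and then $e_i=c_j$. If the last group has positive rate, that rate is at most $\min(d_i-c_j,d_i-p_i)=d_i-e_i$.

The backward direction provides three resources.

- **Direct pipes** $B_i\to A_i$, formed by $\mathsf U_i,\mathsf V_i,\mathsf P_i$. Their total width is $\tilde F=\tilde C$.
- **Overheard coordinates**, which form a part of width $\beta_i$ of the direct pipe $B_i\to A_i$. Node $B_i$ inputs $s$, and $B_j$ inputs a symbol $s'$ known to $A_j$, by default zero. Node $A_i$ obtains $s+s'$, and $A_j$ obtains $s$.
- **Cross pipes** $B_j\to A_i$ of width $\kappa_i\ge\gamma$. If $\gamma=0$, the input must be known to $A_j$. Otherwise it is unrestricted.

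Put $\Theta=\sum_i(\beta_i+\kappa_i)$. Its nominal value is $\tilde E-\tilde C$.

### A.5. Coding over the finite-field network

**Lemma 3.** *A network with the resources above, of arbitrary widths, achieves every non-negative pair with*

$$
\begin{aligned}
S&\le F+3\delta,& S+\tilde S&\le (F+\rho+4\delta)+\tilde F,\\
\tilde S&\le\tilde F+\gamma,& S+\tilde S&\le (F+2\delta)+(\tilde F+\Theta).
\end{aligned}\tag{12}
$$

*Proof:* Three routines are used. Losses from rounding and from the first and last blocks vanish as $N$ and the number of blocks grow.

**Routine 1 (resolution).** A *return coordinate* for pair $i$ is any one of the following:

- a coordinate of the direct pipe $B_i\to A_i$ that carries no message;
- a coordinate of the cross pipe $B_j\to A_i$;
- an overheard coordinate of $B_i\to A_i$, which also keeps its use as a direct pipe.

One return coordinate and one coordinate of the two-level channel deliver three forward symbols per block, as follows.

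In the first block, $A_j$ sends a message symbol $a$ on $\mathsf T_j$, and $A_i$ sends a message symbol $x$ on $\mathsf L_i$. Node $B_j$ obtains $a$, and $B_i$ obtains $y=x+a$.

In the second block, both $A_1$ and $A_2$ learn a symbol $\Delta=x+s$ with $s$ known to $B_i$.

- On a direct pipe, $B_i$ sends $y$. On a cross pipe, $B_j$ sends $a$, which $A_j$ knows. In both cases $A_i$ learns $a$. Take $\Delta=-a$ and $s=-y$.
- On an overheard coordinate whose ordinary content is $s$, node $B_i$ inputs $s+y$ and $B_j$ inputs $-a$. Node $A_i$ obtains $\Delta=s+x$, and hence also $s$. Node $A_j$ obtains $s+y$ and subtracts $a$.

In the third block, $A_i$ sends $\mathsf T_i=\Delta$, and $A_j$ sends $\mathsf L_j=x'-\Delta$ for a new message symbol $x'$. Then $B_i$ recovers $x$, and $B_j$ obtains $x'$. The first and third steps use disjoint inputs and outputs, so a new instance can start in every block.

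**Routine 2 (relaying).** This routine uses one coordinate of a relay pipe $A_i\to B_i$ and one unrestricted coordinate of each cross pipe. It delivers one backward symbol per block.

Node $B_j$ sends a message symbol along the path $B_j\to A_i\to B_i\to A_j$. The input to the relay pipe is known to $B_j$, as required. Node $A_j$ removes the symbol that the relay pipe added.

**Routine 3 (retrospective decoding).** This routine uses one coordinate of the two-level channel and one unrestricted coordinate of each cross pipe. It delivers three forward symbols and one backward symbol per block. Forward and backward transmissions alternate, and two interleaved copies fill all blocks.

Let $a_{i,t},x_{i,t},x'_{i,t}$ be message symbols of $A_i$ and $b_{i,t}$ message symbols of $B_i$, for $1\le t\le L$. Put $s_{i,0}=0$ and $a_{i,L+1}=0$. Every step is carried out for both $i$.

For $t=1,\dots,L$, node $A_i$ sends $\mathsf T_i=a_{i,t}$ and $\mathsf L_i=x_{i,t}+s_{j,t-1}$. Node $B_i$ obtains $a_{i,t}$ and

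$$y_{i,t}=x_{i,t}+s_{j,t-1}+a_{j,t}.$$

It then sends $s_{i,t}=b_{i,t}+y_{i,t}$ to $A_j$. After these $L$ rounds, one more forward transmission, with $\mathsf T_i=0$ and $\mathsf L_j=s_{i,L}$, gives $s_{i,L}$ to $B_j$.

Now take $t=L,\dots,1$. The invariant at the start of step $t$ is that $B_j$ knows $s_{i,t}+a_{i,t+1}$. It holds for $t=L$.

1. Node $B_j$ subtracts $a_{j,t}$ and sends the result, $b_{i,t}+x_{i,t}+s_{j,t-1}+a_{i,t+1}$, to $A_i$. Node $A_i$ knows the last three terms and recovers $b_{i,t}$.
2. Node $A_i$ sends $\mathsf T_i=b_{i,t}+x_{i,t}$, and $A_j$ sends $\mathsf L_j=x'_{j,t}-s_{i,t}+a_{j,t}$.
3. Node $B_j$ obtains $\mathsf L_j+\mathsf T_i=x'_{j,t}-s_{j,t-1}$. It sent $s_{j,t-1}$ itself, so it recovers $x'_{j,t}$.
4. Node $B_i$ recovers $x_{i,t}$ from $\mathsf T_i$. It then knows $y_{i,t}-x_{i,t}=s_{j,t-1}+a_{j,t}$, which is the invariant for $t-1$.

Thus $6L$ forward and $2L$ backward symbols are delivered in at most $2L+1$ uses of each direction. Letting $L\to\infty$ gives the claimed rates.

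**Allocation.** Given (12), put

$$\alpha=(S-F-2\delta)^+\le\delta,\qquad \tilde\alpha=(\tilde S-\tilde F)^+\le\gamma .$$

Run Routine 3 with width $\min(\alpha,\tilde\alpha)$, Routine 1 with width $(\alpha-\tilde\alpha)^+$, and Routine 2 with width $(\tilde\alpha-\alpha)^+$.

A width $\delta-\alpha$ of the two-level channel remains. There, each $\mathsf T_i$ is a direct pipe and each $\mathsf L_i$ is a relay pipe. The routines deliver $(3\alpha,\tilde\alpha)$, and the rest of $(S,\tilde S)$ is sent on direct pipes. This leaves idle direct pipes of widths $F+2\delta+\alpha-S\ge0$ forward and $\tilde F+\tilde\alpha-\tilde S\ge0$ backward.

If $\alpha>\tilde\alpha$, the available return coordinates have total width

$$(\Theta-2\tilde\alpha)+(\tilde F+\tilde\alpha-\tilde S)\ge\alpha-\tilde\alpha,$$

by the second bound on $S+\tilde S$ in (12). If $\tilde\alpha>\alpha$, the idle forward direct pipes also serve as relay pipes. The available relay width is then

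$$\rho+2(\delta-\alpha)+(F+2\delta+\alpha-S)\ge\tilde\alpha-\alpha,$$

by the first bound on $S+\tilde S$. Routines 1 and 2 work for either value of $i$, so only these totals matter. ∎

### A.6. Completion of the proof

With the nominal widths and Lemma 1(c), (12) becomes

$$
S\le\min(P,D),\quad \tilde S\le\min(\tilde P,\tilde E),\quad S+\tilde S\le D+\tilde C,\quad S+\tilde S\le C+\tilde E.\tag{13}
$$

Let $(S,\tilde S)\in\mathcal Q$. If $S>D$, then $\tilde S<\tilde D$, and $P\le\max(D,E)$ gives $S\le E$. Similarly, $\tilde S>\tilde E$ implies $S<E$ and $\tilde S\le\tilde D$. After exchanging the two directions if necessary, it may therefore be assumed that $S\le D$ and $\tilde S\le\tilde E$. Combining these two inequalities with (5) gives

$$S+\tilde S\le D+\min(\tilde P,\tilde E,\tilde D),\qquad S+\tilde S\le\min(P,D,E)+\tilde E.$$

Hence (13) holds.

The rates are now reduced, with the depths unchanged. At each receiver, remove a total rate $\mu$ from the groups in list order, exhausting each group before moving to the next. If their total rate is less than $\mu$, remove everything. Reduce each code, meaning a single stream or two streams sharing a matrix, by the larger of the amounts required at the two receivers. Then (11) holds at all four receivers.

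In the forward direction, both codes of rate $\delta$ lose $\eta=\min(\delta,\mu)$. The other codes lose at most $2(\mu-\eta)$ in total, and each is counted at most once in $F$ and at most once in $\rho$. Therefore $F+3\delta$, $F+\rho+4\delta$ and $F+2\delta$ decrease by at most $3\mu$, $4\mu$ and $2\mu$, respectively.

The backward codes lose at most $2\mu$ in total. Replace $\gamma$ by the minimum of $\gamma$ and the reduced $\kappa_1,\kappa_2$. Then $\tilde F+\gamma$, $\tilde F$ and $\tilde F+\Theta$ decrease by at most $2\mu$, $2\mu$ and $4\mu$, respectively.

No right side in (12) decreases by more than $6\mu=45.6$. Thus $((S-6\mu)^+,(\tilde S-6\mu)^+)$ satisfies (12) with the reduced widths.

Finally, fix the number of blocks and draw independent matrices and dithers for each block. A node whose block energy would exceed $N$ stays silent, and this counts as an error. The power constraints then always hold.

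Until the first error, the system agrees with the ideal finite-field network, in which all contents are functions of the messages alone. Lemma 2, the law of large numbers and a union bound show that the average error probability vanishes as $N\to\infty$. Some deterministic choice of matrices and dithers does at least as well. Letting the number of blocks grow proves Theorem 1. ∎

## Appendix B. Proof of the Converse

Consider codes with vanishing error probability, and let $\epsilon_N\to0$ absorb the terms from Fano's inequality. Define the genie signals

$$V_{i,n}=h_{ji}X_{i,n}+Z_{j,n},\qquad \tilde V_{i,n}=\tilde h_{ji}\tilde X_{i,n}+\tilde Z_{j,n}.$$

Then $Y_{i,n}=h_{ii}X_{i,n}+V_{j,n}$, and likewise in the backward direction. With $\theta_i=h_{ii}h_{ji}^*/(1+\mathrm{INR}_{ji})$,

$$Y_{i,n}-\theta_iV_{i,n}=\frac{h_{ii}X_{i,n}}{1+\mathrm{INR}_{ji}}+h_{ij}X_{j,n}+Z_{i,n}-\theta_iZ_{j,n}.\tag{14}$$

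The current noise is independent of the current inputs. By the Cauchy–Schwarz inequality, the time-averaged power of (14) is at most $2^{k_{3,i}}$. Without the term $h_{ij}X_{j,n}$, it is at most $1+\mathrm{SNR}_i/(1+\mathrm{INR}_{ji})$. The Gaussian entropy bound and concavity of the logarithm give

$$\frac1N\sum_n h(Y_{i,n}\mid V_{i,n})\le\log\pi e+k_{3,i},\tag{15}$$

$$\frac1N\sum_n h(Y_{i,n}\mid V_{i,n},X_{j,n})\le\log\pi e+\log\Big(1+\frac{\mathrm{SNR}_i}{1+\mathrm{INR}_{ji}}\Big).\tag{16}$$

### B.1. Proof of (7a)

Let $\Omega=(\tilde W_1,\tilde W_2,\tilde Z_1^N,\tilde Z_2^N)$. Then

$$
\begin{aligned}
N(S-\epsilon_N)&\le I(W_j;Y_j^N\mid\Omega)+I(W_i;Y_1^N,Y_2^N\mid W_j,\Omega)\\
&=h(Y_j^N\mid\Omega)+h(Y_i^N\mid Y_j^N,W_j,\Omega)-2N\log\pi e .
\end{aligned}
$$

The first entropy is at most $N\log\pi e$ plus $N$ times the second term of $k_{1,i}$. The tuple $(Y_i^{n-1},Y_j^N,W_j,\Omega)$ determines both past backward inputs. It therefore determines $X_{j,n}$ and $V_{i,n}=Y_{j,n}-h_{jj}X_{j,n}$. So (16) bounds the second entropy, and $S\le k_{1,i}$. The backward bound is symmetric.

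### B.2. Proof of (7b)

Fano's inequality gives

$$N(R_i+\tilde R_j-\epsilon_N)\le I(W_i,\tilde W_j;\,Y_i^N,\tilde Y_j^N\mid W_j,\tilde W_i).$$

The tuple $(W_j,\tilde W_i,Y_i^{n-1},\tilde Y_j^{n-1})$ determines $X_{j,n}$ and $\tilde X_{i,n}$. The right side is therefore at most

$$\sum_n\Big[h(h_{ii}X_{i,n}+Z_{i,n})+h(\tilde h_{jj}\tilde X_{j,n}+\tilde Z_{j,n})-2\log\pi e\Big]\le N(k_{2,i}+\tilde k_{2,j}).$$

Summing over $i$ gives (7b).

### B.3. Proof of (7c)

Put $M_i=(W_i,\tilde W_i)$, $G_{i,n}=(V_{i,n},\tilde V_{i,n})$ and $G_n=(G_{1,n},G_{2,n})$. Induction on $n$ using (1) and (2) shows the following.

> (∗) The tuples $(M_i,G_j^{n-1})$ and $(M_i,Y_i^{n-1},\tilde Y_i^{n-1})$ determine each other. Each determines $(X_{i,n},\tilde X_{i,n})$.

For each $j$, define $J_j=I(M_j;G^N\mid M_i)$. Given $(M_i,G^{n-1})$, the signal $G_{i,n}$ is a known quantity plus fresh noise, so it carries no information about $M_j$. Given also $M_j$, the signal $G_{j,n}$ is a known quantity plus fresh noise independent of $G_{i,n}$. Hence

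$$J_j=\sum_n\Big[h(G_{j,n}\mid M_i,G^{n-1},G_{i,n})-2\log\pi e\Big].\tag{17}$$

Fix $i$. Let $\mathcal A_n=(W_i,\tilde Y_i^n)$ and $\mathcal B_n=(\tilde W_i,Y_i^n)$ be the information held by $A_i$ and $B_i$. Put

$$\Phi_n=I(\mathcal A_n;\mathcal B_n\mid G_i^n),\qquad\text{so that }\Phi_0=0 .$$

The signal $V_{i,n}$ is a function of $\mathcal A_{n-1}$ and fresh noise. Therefore

$$I(\mathcal A_{n-1};\mathcal B_{n-1}\mid G_i^{n-1},V_{i,n})\le I(\mathcal A_{n-1},V_{i,n};\mathcal B_{n-1}\mid G_i^{n-1})=\Phi_{n-1}.$$

The signal $\tilde V_{i,n}$ is a function of $\mathcal B_{n-1}$ and another fresh noise. Repeating the argument gives

$$I(\mathcal A_{n-1};\mathcal B_{n-1}\mid G_i^{n})\le\Phi_{n-1}.\tag{18}$$

By the chain rule,

$$
\begin{aligned}
&\Phi_n-I(\mathcal A_{n-1};\mathcal B_{n-1}\mid G_i^n)\\
&\quad=h(Y_{i,n}\mid\mathcal B_{n-1},G_i^n)+h(\tilde Y_{i,n}\mid\mathcal A_{n-1},G_i^n)-h(Y_{i,n},\tilde Y_{i,n}\mid\mathcal A_{n-1},\mathcal B_{n-1},G_i^n)\\
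&\quad\le h(Y_{i,n}\mid V_{i,n})+h(\tilde Y_{i,n}\mid\tilde V_{i,n})-h(G_{j,n}\mid M_i,G^{n-1},G_{i,n}).
\end{aligned}
$$

The last step drops conditioning in the first two terms and applies (∗) to the third. Summing over $n$ and using (15), (17) and (18) gives

$$\Phi_N\le N(k_{3,i}+\tilde k_{3,i})-J_j.\tag{19}$$

On the other hand, $M_i$ can be decoded from $\mathcal A_N$ and also from $\mathcal B_N$. Hence

$$
\begin{aligned}
\Phi_N&\ge H(M_i\mid G_i^N)-H(M_i\mid\mathcal A_N)-H(M_i\mid\mathcal B_N)\\
&\ge H(M_i\mid M_j,G^N)-N\epsilon_N\\
&=N(R_i+\tilde R_i-\epsilon_N)-J_i .
\end{aligned}\tag{20}
$$

Together, (19) and (20) give

$$N(R_i+\tilde R_i-\epsilon_N)\le N(k_{3,i}+\tilde k_{3,i})+J_i-J_j .$$

Both $J_1$ and $J_2$ are finite, and they cancel in the sum over $i$. This proves (7c). ∎

## Appendix C. Proof of the Gap

**Proof of Theorem 3.** The definitions give $\mathrm{SNR}_i\le2^{d_i}$, $\mathrm{INR}_{ji}\le2^{c_i}$ and $\mathrm{SNR}_i/(1+\mathrm{INR}_{ji})\le2^{p_i}$. Substituting in (6) yields

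$$k_{1,i}\le p_i+m_j+\log10,\qquad k_{2,i}\le d_i+1,\qquad k_{3,i}\le e_i+\log5.\tag{21}$$

Each bound in (7) thus exceeds its counterpart in (5) by at most $4\log5$. Subtracting $4\log5$ from both coordinates of a point of $\overline{\mathcal C}$ and taking positive parts therefore gives a point of $\mathcal Q$. The set $\underline{\mathcal C}$ is closed under decreasing either coordinate within $\mathbb R_+^2$, and $4\log5+45.6<55$. The theorem follows. ∎

**Proof of Corollary 1.** By (10) and the identity

$$E=\max(c_1+c_2,d_1)+\max(c_1+c_2,d_2)-c_1-c_2,$$

the quantities $P,D,E$ are unchanged when $c_1$ and $c_2$ are exchanged. So $(\tilde P,\tilde D,\tilde E)=(P,D,E)$. Theorem 2 and (21) then give $S+\tilde S\le2C+4\log5$ on $\mathcal C$.

In each direction, use the non-adaptive scheme of [6], [7] with Gaussian codebooks. Transmitter $i$ sends a common codeword of power $1/2$ and nominal rate $v_i$, and a private codeword of power $2^{-c_i}/2$ and nominal rate $p_i$. Receiver $i$ lists its private codeword first, with level $p_i$. The two common codewords, with levels $d_i$ and $c_j$, follow in increasing order of level.

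By $v_i\le w_i$, $v_j\le r_i$ and (8), the cumulative rate at each codeword of positive rate is at most its level. Noise and undecoded interference have total power at most $3/2$. Hence the multiple-access bound for any set containing a codeword of level $\ell>0$ exceeds $\ell-\log3$.

The rate reduction of A.6, with $\log3$ in place of $\mu$, leaves a sum rate of at least $C-2\log3$ in each direction. The total gap is at most $4\log5+4\log3=4\log15$. ∎

## References

[1] V. Quintero, S. M. Perlaza, I. Esnaola, and J.-M. Gorce, "Approximate capacity of the Gaussian interference channel with noisy channel-output feedback," arXiv:1603.07554, 2016.

[2] C. Suh, J. Cho, and D. Tse, "Two-way interference channel capacity: How to have the cake and eat it too," *IEEE Trans. Inf. Theory*, vol. 64, no. 6, 2018; arXiv:1709.00675.

[3] C. Suh, I-H. Wang, and D. Tse, "Two-way interference channels," in *Proc. IEEE Int. Symp. Inf. Theory*, 2012; arXiv:1202.5014.

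[4] Z. Cheng and N. Devroye, "Two-way networks: When adaptation is useless," *IEEE Trans. Inf. Theory*, vol. 60, no. 3, 2014; arXiv:1206.6145.

[5] C. Suh and D. N. C. Tse, "Feedback capacity of the Gaussian interference channel to within 2 bits," *IEEE Trans. Inf. Theory*, vol. 57, no. 5, 2011.

[6] R. H. Etkin, D. N. C. Tse, and H. Wang, "Gaussian interference channel capacity to within one bit," *IEEE Trans. Inf. Theory*, vol. 54, no. 12, 2008.

[7] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory*, vol. 27, no. 1, 1981.

[8] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, vol. 57, no. 10, 2011. (The decoding of sums in Lemma 2 follows this approach.)

[9] A. P. Hekstra and F. M. J. Willems, "Dependence balance bounds for single-output two-way channels," *IEEE Trans. Inf. Theory*, vol. 35, no. 1, 1989.

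[10] U. M. Maurer, "Secret key agreement by public discussion from common information," *IEEE Trans. Inf. Theory*, vol. 39, no. 3, 1993.

[11] R. Ahlswede and I. Csiszár, "Common randomness in information theory and cryptography, Part I: Secret sharing," *IEEE Trans. Inf. Theory*, vol. 39, no. 4, 1993.

[12] A. Sahai, V. Aggarwal, M. Yuksel, and A. Sabharwal, "Capacity of all nine models of channel output feedback for the two-user interference channel," *IEEE Trans. Inf. Theory*, vol. 59, no. 11, 2013.
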